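\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{pretheorem}{Theorem}
\renewcommand{\thepretheorem}{\Alph{pretheorem}}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\var}{var}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Heilbronn's theorem with small numerators]
{On Heilbronn's theorem for continued fractions\\ with small numerators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heilbronn (1969) showed that the length $L(n/q)$ of the continued fraction of $n/q$ has mean value asymptotic to $\frac{12\log2}{\pi^2}\log q$ over the reduced residues $n$ modulo $q$. David, Kim, Mor and Shapira (2025) obtained this length, and the Gauss--Kuzmin statistics, for almost all $n$ in any set of $q^{1-o(1)}$ reduced residues. We prove that
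\[
\frac1N\sum_{n\le N}\left|L\left(\frac nq\right)-\frac{12\log2}{\pi^2}\log N\right|
\ll(\log N)^{\frac12}(\log\log q)^{\frac12}
\]
uniformly for $3\le N\le q$, with a similar estimate for every block of partial quotients. Thus Heilbronn's formula and the Gauss--Kuzmin law hold on $[1,N]$ whenever $\log N/\log\log q\to\infty$. We show that this range is best possible. The estimate is a special case of a theorem on the multiples of an arbitrary real number.
\end{abstract}

\maketitle

\section{Introduction}

Let $L(\xi)$ be the length of the continued fraction
\[
\xi=[a_0;a_1,\dots,a_L],\qquad a_L\ge2\ \text{ if }L\ge1,
\]
of a rational number $\xi$. For $1\le n<q$, Euclid's algorithm applied to $q$ and $n$ makes $L(n/q)$ divisions. In 1969, Heilbronn \cite{Heilbronn} proved that
\begin{equation}\label{Heilbronn}
\frac1{\varphi(q)}\sum_{\substack{n\le q\\(n,q)=1}}L\left(\frac nq\right)
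=\kappa\log q+O((\log\log q)^4),\qquad \kappa=\frac{12\log2}{\pi^2}.
\end{equation}
Porter \cite{Porter} found the secondary term, and the remainder was later reduced by Ustinov \cite{Ustinov} and by Bykovskii and Frolenkov \cite{BF}. The length satisfies a Gaussian law when $q$ is also averaged \cite{Hensley,BV}, and the recent preprint \cite{CLT} gives such a law for a single $q$. In all these results the numerator covers the whole range $[1,q]$.

One can ask the same questions about blocks of partial quotients. For a finite word $w$ of positive integers, let $L_w(\xi)$ be the number of occurrences of $w$ in $a_1,\dots,a_L$. Let $I_w\subset[0,1]$ be the interval of numbers whose partial quotients begin with $w$, and put
\[
\kappa_w=\kappa\,\nu(I_w),\qquad d\nu=\frac{dx}{(1+x)\log2}.
\]
For the empty word we set $L_w=L$ and $I_w=[0,1]$. The following two theorems give information on proper subsets of the numerators.

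\begin{pretheorem}[{\cite{Bykovskii}}]\label{Thm:A}
For $q\ge2$, we have
\[
\frac1q\sum_{n\le q}\left(L\left(\frac nq\right)-\kappa\log q\right)^2\ll\log q.
\]
\end{pretheorem}

\begin{pretheorem}[{\cite[Theorem 1.3]{DKMS}, extending \cite{DS}}]\label{Thm:B}
For each $q$, let $\mathcal W_q$ be a set of reduced residues modulo $q$, and assume that $\log|\mathcal W_q|/\log q\to1$ as $q\to\infty$. Then, for every word $w$ and every $\epsilon>0$, all but $o(|\mathcal W_q|)$ of the $n\in\mathcal W_q$ satisfy
\[
\left|\frac{L(n/q)}{\log q}-\kappa\right|\le\epsilon,\qquad
\left|\frac{L_w(n/q)}{L(n/q)}-\nu(I_w)\right|\le\epsilon.
\]
\end{pretheorem}

\begin{remark}
The size condition in Theorem \ref{Thm:B} cannot be relaxed for general sets, as the fractions with bounded partial quotients show. The interval $n<q^\theta$ with $0<\theta<1$ also appears in \cite[Section 1.4]{DKMS}, as a case where the underlying equidistribution theorem fails. There the first partial quotient is so large that a proportion at least $1-\theta$ of the associated geodesics escapes to the cusp. The behaviour of the other partial quotients is left undetermined.
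\end{remark}

This leaves the question of how short the interval $[1,N]$ can be if \eqref{Heilbronn} and the Gauss--Kuzmin law are to survive. Equivalently, one fixes the larger input of Euclid's algorithm and chooses only the smaller one at random. We are not aware of an answer in the literature for $N=q^\theta$ with a fixed $\theta<1$. The next theorem gives the optimal range.

\begin{theorem}\label{Thm:main}
Let $w$ be a word, possibly empty. For all integers $N$ and $q$ with $3\le N\le q$, we have
\[
\frac1N\sum_{n\le N}\left|L_w\left(\frac nq\right)-\kappa_w\log N\right|
\ll(\log N)^{\frac12}(\log\log q)^{\frac12},
\]
where the implicit constant depends only on $w$. In particular, if $N\le q$, $q\to\infty$ and
\begin{equation}\label{range}
\frac{\log N}{\log\log q}\to\infty,
\end{equation}
then $L(n/q)$ has mean value $(\kappa+o(1))\log N$ over $n\le N$, and all but $o(N)$ of these $n$ satisfy
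\[
L(n/q)=(\kappa+o(1))\log N,\qquad L_w(n/q)/L(n/q)=\nu(I_w)+o(1).
\]
\end{theorem}

Theorem \ref{Thm:main} is related to Theorems \ref{Thm:A} and \ref{Thm:B} in the following way.
\begin{enumerate}
\item On the interval $[1,N]$, both earlier theorems need $N=q^{1-o(1)}$. The range \eqref{range} contains $N=q^\theta$, $N=\exp((\log q)^\theta)$ and $N=\exp((\log\log q)^{1+\theta})$ for every fixed $0<\theta<1$.
\item The main term is $\kappa\log N$ in place of $\kappa\log q$. Apart from the first partial quotient, the expansion behaves like that of a random fraction with denominator about $N$.
\item For $N=q$, the bound exceeds the one given by Theorem \ref{Thm:A} only by the factor $(\log\log q)^{1/2}$.
\item The condition \eqref{range} cannot be replaced by $N\ge(\log q)^A$ for any fixed $A$, even if $q$ is prime. See Theorem \ref{Thm:sharp} in Section \ref{Sec:examples}.
\end{enumerate}

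The proof applies to the multiples of any real number. Let $1=s_0(\xi)\le s_1(\xi)<\cdots$ be the denominators of the convergents of a real number $\xi$. If $\xi$ is rational of length $L$, we put $s_{L+1}(\xi)=\infty$. For an interval $J$, let $\cN_w(\xi;J)$ be the number of $k\ge0$ such that $\log s_k(\xi)\in J$ and the sequence $a_{k+1},a_{k+2},\dots$ begins with $w$. Define
\[
\Lambda(\alpha;N,Y)=\log Y-\sum_{\substack{k\ge0\\s_k(\alpha)\le Y}}
\log^+\frac{\min(s_{k+1}(\alpha)/N,\,Y)}{s_k(\alpha)}.
\]

\begin{theorem}\label{Thm:general}
Let $w$ be a word, possibly empty. Let $\alpha$ be real, let $N\ge3$ be an integer and let $Y\ge1$. Write $\Lambda=\Lambda(\alpha;N,Y)$. Then
\[
\frac1N\sum_{n\le N}\left|\cN_w(n\alpha;[0,\log Y])-\kappa_w\Lambda\right|
\ll(\Lambda+\log N)\left(\frac{\log\log NY}{\log N}\right)^{\frac12},
\]
where the implicit constant depends only on $w$.
\end{theorem}

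Roughly speaking, multiplication by a typical $n\le N$ divides each partial quotient of $\alpha$ exceeding $N$ by about $N$, and makes the rest of the expansion generic.

\begin{remark}
The expansion of $n\alpha$ near the denominator $y^{-1/2}$ is governed by the point $n\alpha+iy$ on the modular surface. Marklof and Str\"ombergsson \cite{MS} proved that these points equidistribute for explicit Diophantine $\alpha$ when $y^{-1}=N^{c}$ with $c<1$, and conditionally when $c<2$. Theorem \ref{Thm:general} averages over the height $y$, but it is uniform in $\alpha$ and reaches $y^{-1}=\exp(N^{o(1)})$. Other results on the partial quotients of multiples of a fixed number can be found in \cite{AS,AG}.
\end{remark}

The proof uses neither exponential sums nor automorphic forms. We write $n=dp$ with a prime $p$ of size $P$. A stretch of about $\log P$ partial quotients of $dp\alpha$ is essentially determined by two data. One is a tail of the expansion of $d\alpha$, known to precision $P^{-1/2}$. The other is the ratio modulo $p$ of two consecutive denominators of $d\alpha$. A large deviation estimate shows that very few ratios give an atypical stretch. Gallagher's larger sieve \cite{Gallagher} shows that the ratios cannot concentrate on so small a set as $d$ varies. The size of $q$ enters only through the number of prime factors of integers of size $q^{O(1)}$, which explains the range \eqref{range}.

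Two ingredients have well-known precedents. Splitting prime factors off a typical integer, and discarding the other integers by a sieve bound, is the first step in Karatsuba's treatment of short Kloosterman sums \cite{Karatsuba}. Combining a non-concentration estimate with large deviations is the pattern of Linnik's ergodic method; see \cite{ELMV,DS}.

\section{Notation}

The letter $p$ always denotes a prime. We write $\|x\|$ for the distance from $x$ to the nearest integer, $|J|$ for the length of an interval, and $\log^+x=\max(\log x,0)$. The word $w$ is fixed, and we abbreviate $\cN_w$ to $\cN$. Implicit constants and the constants $C_0,C_1,\dots$ depend at most on $w$.

Let $Tx=\{1/x\}$ be the Gauss map. For real $\xi$, we write $T^k\xi$ for $T^k\{\xi\}$. We put $L(\xi)=\infty$ if $\xi$ is irrational. The convergents of $\xi$ are $r_k/s_k$, with $(s_{-1},r_{-1})=(0,1)$, and
\[
\delta_k=\delta_k(\xi)=s_k\xi-r_k.
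\]
We use the following standard facts, valid for $0\le k\le L(\xi)$:
\begin{gather}
s_{k-1}r_k-s_kr_{k-1}=\pm1,\qquad \delta_k=-(T^k\xi)\,\delta_{k-1},\label{cf1}\\
\frac1{2s_{k+1}}\le|\delta_k|\le\frac1{s_{k+1}},\qquad
\|s\xi\|\ge|\delta_k|\quad(1\le s<s_{k+1}),\label{cf2}\\
s_k(\xi)\,s_j(T^k\xi)\le s_{k+j}(\xi)\le2s_k(\xi)\,s_j(T^k\xi)\quad(0\le j\le L(\xi)-k).\label{cf3}
\end{gather}
Here $1/\infty=0$. Since $s_{k+2}\ge2s_k$, every interval $J$ satisfies
\begin{equation}\label{trivial}
\cN(\xi;J)\ll1+|J|.
\end{equation}

From Section \ref{Sec:divisors} on, $N$ and $Y$ are as in Theorem \ref{Thm:general}, and
\[
z=\log NY,\qquad h=\log z,\qquad u=\frac{\log N}{h}.
\]
In Sections \ref{Sec:divisors} and \ref{Sec:sieve}, we assume that $u$ exceeds a large absolute constant. Then $N$ is large, $h\ge2$ and $z\le N$.

\section{Continued fractions of typical real numbers}

In this section, we show that the numbers with an atypical initial stretch of partial quotients can be covered by few short intervals. We begin with a classical exponential moment bound, which we prove by Gordin's martingale method \cite{Gordin}.

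\begin{lemma}\label{Lem:moment}
Let $f$ be either $-\log x$ or the indicator function of $I_w$, and let $f_0=f-\int f\,d\nu$. For $k\ge1$ and real $\theta$ with $|\theta|\le1/2$, we have
\[
\int_0^1\exp\Bigg(\theta\sum_{0\le j<k}f_0(T^jx)\Bigg)d\nu(x)\ll\exp(C_0\theta^2k).
\]
\end{lemma}

\begin{proof}
The transfer operator
\[
Ug(x)=\sum_{a\ge1}\frac{x+1}{(x+a)(x+a+1)}\,g\left(\frac1{x+a}\right)
\]
preserves integrals with respect to $\nu$. It satisfies $U1=1$ and $U(g_1\cdot(g_2\circ T))=g_2\,Ug_1$. The terms with $a\ge A$ have total weight $(x+1)/(x+A)$, which increases with $x$. Hence $U$ reverses monotonicity. For bounded increasing $g$,
\[
Ug(0)-Ug(1)=\frac{g(1)}2-\sum_{a\ge2}\frac{g(1/a)}{a(a+1)}\le\frac{g(1)-g(0)}2.
\]
Thus $\var Ug\le\frac12\var g$ for all real $g$ of bounded variation (see also \cite[Section 2.1]{IK}).

For both choices of $f$, the function $Uf_0$ has bounded variation and mean zero. Therefore $g=\sum_{j\ge1}U^jf_0$ converges uniformly and is bounded. The function $F=f_0+g-g\circ T$ satisfies $UF=0$ and
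\[
\left|F\left(\frac1{x+a}\right)\right|\le\log a+O(1).
\]
Since $e^{\theta F}\le1+\theta F+\theta^2F^2e^{|F|/2}$, we get $U(e^{\theta F})\le1+C_0\theta^2$. Applying $U$ under the integral sign $k$ times gives
\[
\int_0^1\exp\Bigg(\theta\sum_{0\le j<k}F(T^jx)\Bigg)d\nu(x)\le(1+C_0\theta^2)^k.
\]
The sums of $F$ and of $f_0$ differ by $g(x)-g(T^kx)=O(1)$, and the lemma follows.
\end{proof}

The counting function is stable under small perturbations.

\begin{lemma}\label{Lem:stable}
Let $\tau\ge1$ and $\eta,\eta'\in[0,1)$ with $|\eta-\eta'|\le e^{-2\tau}$. Then
\[
\cN(\eta;[0,\tau))=\cN(\eta';[0,\tau))+O(1).
\]
\end{lemma}

\begin{proof}
Suppose that $j\ge1$, $j+2\le L(\eta)$ and $s_{j+2}(\eta)\le e^\tau/2$. Consider the interval with endpoints $r_j/s_j$ and $(r_j+r_{j-1})/(s_j+s_{j-1})$, which contains $\eta$. Both denominators are less than $s_{j+2}$. By \eqref{cf2}, the distance from $\eta$ to either endpoint is at least $1/(2s_{j+2}^2)\ge2e^{-2\tau}$. Hence $\eta'$ is an interior point, and it has the same first $j$ partial quotients as $\eta$.

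Since $s_{k+2}\ge2s_k$, it follows that all but $O(1)$ of the indices counted by $\cN(\eta;[0,\tau))$ are also counted by $\cN(\eta';[0,\tau))$. The situation is symmetric in $\eta$ and $\eta'$.
\end{proof}

Combining these two lemmas gives the covering that we need.

\begin{lemma}\label{Lem:cover}
There is a constant $C_1$ such that, for $1\le v\le\tau$, the set
\[
\mathcal E(\tau,v)=\left\{\eta\in[0,1):\ |\cN(\eta;[0,\tau))-\kappa_w\tau|>C_1\sqrt{v\tau}\right\}
\]
can be covered by $O(e^{2\tau-v})$ intervals of length $e^{-2\tau}$.
\end{lemma}

\begin{proof}
Take $k=\lceil\kappa\tau\rceil\le2\tau$, and recall that $-\int\log x\,d\nu=1/\kappa$. We apply Lemma \ref{Lem:moment} with $\theta=\pm\frac12\sqrt{v/\tau}$, and then Markov's inequality. Outside a set of Lebesgue measure $O(e^{-v})$, the number $\eta$ is irrational and satisfies
\[
-\sum_{0\le j<k}\log T^j\eta=\tau+O(\sqrt{v\tau}),\qquad
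\sum_{0\le j<k}1_{I_w}(T^j\eta)=\kappa_w\tau+O(\sqrt{v\tau}).
\]
By \eqref{cf1} and \eqref{cf2}, the left-hand side of the first formula is $\log s_k(\eta)+O(1)$. Since $s_{j+2}\ge2s_j$, the second sum then differs from $\cN(\eta;[0,\tau))$ by $O(\sqrt{v\tau})$. Thus
\begin{equation}\label{typical}
\cN(\eta;[0,\tau))=\kappa_w\tau+O(\sqrt{v\tau})
\end{equation}
outside a set of measure $O(e^{-v})$.

Cut $[0,1)$ into intervals of length $e^{-2\tau}$, the last one possibly shorter. If $C_1$ is large enough, Lemma \ref{Lem:stable} shows that \eqref{typical} fails throughout each interval meeting $\mathcal E(\tau,v)$. So there are $O(e^{2\tau-v})$ such intervals.
\end{proof}

\section{Divisors of typical integers}\label{Sec:divisors}

An integer of size $NY$ may have far more than $N$ divisors. We show that few of them look like typical integers up to $N$. Define a completely additive function $\lambda$ by
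\[
\lambda(p)=\min\left(1,\frac{\log p}{h}\right),
\]
and put
\[
\mathcal A=\{n\le N:\ \lambda(n)\le3\log u\}.
\]
Every divisor of an element of $\mathcal A$ belongs to $\mathcal A$.

\begin{lemma}\label{Lem:A}
All but $O(N/u)$ positive integers $n\le N$ belong to $\mathcal A$. Moreover, every positive integer $s\le NY$ has $O(hu^{3h})$ divisors in $\mathcal A$.
\end{lemma}

\begin{proof}
Let $f=2^\lambda$. Then $0\le f(p)-1\le\lambda(p)\le1$ and $f(2)\le\sqrt2$. We can write $f=1*g$ with $g\ge0$ multiplicative. By Mertens' estimates,
\[
\sum_{n\le N}f(n)\le N\prod_{p\le N}\left(1+\frac{f(p)-1}{p-f(p)}\right)
\ll N\exp\Bigg(\sum_{p\le z}\frac{\log p}{hp}+\sum_{z<p\le N}\frac1p\Bigg)\ll Nu.
\]
Since $f(n)>u^2$ for $n\le N$ outside $\mathcal A$, the first assertion follows.

Next, $e^{-h\lambda(p)}=1/\min(p,z)$, and $s$ has at most $2z$ prime factors. Hence
\[
\sum_{d\mid s}e^{-h\lambda(d)}\le\left(1-\frac1z\right)^{-2z}\prod_{p\le z}\left(1-\frac1p\right)^{-1}\ll h.
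\]
Each $d\in\mathcal A$ contributes at least $u^{-3h}$ to this sum.
\end{proof}

We also recall a standard sieve bound.

\begin{lemma}\label{Lem:sieve}
Let $2\le y_1\le y_2\le N$. The number of positive integers $n\le N$ without a prime factor in $(y_1,y_2]$ is $O(N\log y_1/\log y_2)$.
\end{lemma}

\begin{proof}
Apply \cite[Corollary 2.15]{MV} to the indicator function of these integers.
\end{proof}

\section{Multiplication by a prime}

We now compare the expansions of $\beta$ and $p\beta$. The important feature of the next lemma is that the exceptional set $\mathcal B$ depends on $\beta$ only through an approximation to one of its tails.

\begin{lemma}\label{Lem:prime}
Let $H,P,\tau,\zeta^*$ be real numbers with
\[
H\ge4,\qquad 2\log H\le\tau\le\tfrac18\log P,\qquad 0\le\zeta^*\le1.
\]
There is a set $\mathcal B$ of $O(P^2/H)$ pairs $(p,b)$, with $P<p\le2P$ and $b\in\mathbb P^1(\mathbb F_p)$, that has the following property. Let $\beta$ be real, let $1\le k\le L(\beta)$, and write $S_0=s_{k-1}(\beta)$ and $S_1=s_k(\beta)$. Suppose that
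\[
S_1\ge\sqrt P,\qquad |T^k\beta-\zeta^*|\le P^{-\frac12},\qquad P<p\le2P,\qquad (p,(S_0:S_1))\notin\mathcal B.
\]
Then, with $t_0=\log(S_1/\sqrt P)$, we have
\[
\cN(p\beta;[t_0,t_0+\tau))=\kappa_w\tau+O(\sqrt{\tau\log H}).
\]
\end{lemma}

\begin{proof}
The hypotheses give $P\ge H^{16}$. Let $\mathcal E=\mathcal E(\tau,2\log H)$. We form $\mathcal B$ from the pairs $(p,(j_0:-i_0))$, with $P<p\le2P$, that arise in one of two ways.
\begin{itemize}
\item[(a)] The integer vector $(i_0,j_0)$ is non-zero, and
\[
|j_0|\le4\sqrt P,\qquad|i_0-j_0\zeta^*|\le3\sqrt P/H.
\]
\item[(b)] There are integers $i_0,j_0,i_1,j_1$ and a number $\eta\in\mathcal E$ such that
\begin{gather*}
|j_0|\le4\sqrt P,\qquad|i_0-j_0\zeta^*|\le3\sqrt P,\qquad|j_1|\le4H\sqrt P,\\
|(i_1-j_1\zeta^*)+\eta(i_0-j_0\zeta^*)|\le8H,\qquad|i_0j_1-i_1j_0|=p.
\end{gather*}
\end{itemize}
In both cases $(i_0,j_0)$ is non-zero with entries at most $7\sqrt P<p$ in absolute value. So it defines a point of $\mathbb P^1(\mathbb F_p)$.

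In case (a), there are $O(P/H)$ vectors and $O(P)$ primes. In case (b), there are $O(P)$ choices for $(i_0,j_0)$ and $O(H\sqrt P)$ choices for $j_1$. By Lemma \ref{Lem:cover}, the number of choices for $i_1$ is then
\[
\ll e^{2\tau}H^{-2}\left(\sqrt P\,e^{-2\tau}+H\right)\ll\sqrt P\,H^{-2},
\]
because $e^{2\tau}$ and $H$ are at most $P^{1/4}$. These four integers determine $p$. Therefore $|\mathcal B|\ll P^2/H$.

Now take $\beta$, $k$ and $p$ as in the statement. Put
\[
\zeta=T^k\beta,\qquad\xi=p\beta,\qquad Z=S_1/\sqrt P\ge1.
\]
Let $m$ be the largest index with $s_m(\xi)\le Z$, and write $s'=s_{m+1}(\xi)$. For $\iota\in\{0,1\}$ with $m+\iota\le L(\xi)$, define integers $i_\iota,j_\iota$ by
\[
(p\,s_{m+\iota}(\xi),\,r_{m+\iota}(\xi))=i_\iota\,(S_0,r_{k-1}(\beta))+j_\iota\,(S_1,r_k(\beta)).
\]
This is possible by \eqref{cf1}. With $y_\iota=i_\iota-j_\iota\zeta$, we have
\begin{equation}\label{coordinates}
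\delta_{m+\iota}(\xi)=y_\iota\,\delta_{k-1}(\beta),\qquad
p\,s_{m+\iota}(\xi)=y_\iota S_0+j_\iota(S_1+\zeta S_0).
\end{equation}
By \eqref{cf2} and \eqref{coordinates},
\[
|y_0|\le\frac{2S_1}{s'}=\frac{2\sqrt P\,Z}{s'}\le2\sqrt P,\qquad
|j_0|\le\frac{pZ}{S_1}+|y_0|\le4\sqrt P.
\]
Thus $i_0-j_0\zeta^*$ differs from $y_0$ by at most $4$. The vector $(i_0,j_0)$ is non-zero and has entries less than $p$ in absolute value. Since $p\mid i_0S_0+j_0S_1$, we have
\[
(S_0:S_1)=(j_0:-i_0)\quad\text{in }\mathbb P^1(\mathbb F_p).
\]

If $s'>HZ$, then $|y_0|\le2\sqrt P/H$ and we are in case (a), contrary to the hypothesis. So $s'\le HZ$, and in particular $m+1\le L(\xi)$. Put $\eta=T^{m+1}\xi$. By \eqref{cf1} and \eqref{coordinates},
\[
y_1=-\eta y_0,\qquad|j_1|\le\frac{pHZ}{S_1}+|y_1|\le4H\sqrt P,\qquad|i_0j_1-i_1j_0|=p.
\]
Replacing $\zeta$ by $\zeta^*$ changes $y_1+\eta y_0$ by at most $4H+4$. Hence $\eta\in\mathcal E$ would put us in case (b). Therefore $\eta\notin\mathcal E$, and \eqref{cf3} and \eqref{trivial} give
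\[
\cN(\xi;[\log s',\log s'+\tau))=\cN(\eta;[0,\tau))+O(1)=\kappa_w\tau+O(\sqrt{\tau\log H}).
\]
Finally, $0<\log s'-t_0\le\log H$. Moving the interval to $[t_0,t_0+\tau)$ therefore changes the count by $O(\log H)=O(\sqrt{\tau\log H})$.
\end{proof}

\section{The larger sieve}\label{Sec:sieve}

In this section, we take $\beta=d\alpha$ and average over $d$. We work with real numbers $\ell$ and $t$ satisfying the condition
\begin{equation}\label{D}\tag{\textbf{D}}
\begin{gathered}
1\le\ell\le\tfrac1{10}\log N,\qquad\ell\le t\le\log Y,\\
\|s\alpha\|>e^{\ell-t}/N\quad\text{for all integers }1\le s\le e^{t+\ell}.
\end{gathered}
\end{equation}
This condition is used through the following counting estimate.

\begin{lemma}\label{Lem:count}
Assume \eqref{D}. For $A>0$ and $0<B<1/2$, we have
\[
|\{1\le s\le A:\ \|s\alpha\|\le B\}|\ll AB+e^{-\ell}\max(Ae^{-t},\,BNe^t).
\]
\end{lemma}

\begin{proof}
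Consider the integer points $(s,r)$ in the parallelogram $|s|\le A$, $|s\alpha-r|\le B$. If two of them are linearly independent, then Pick's theorem applied to their convex hull shows that there are $O(AB)$ points in all.

Otherwise the points with $s\ge1$, if there are any, are the first $M$ multiples of one vector $(s^*,r^*)$. Then $s^*\le A/M$ and $\|s^*\alpha\|\le B/M$. By \eqref{D}, either $A/M>e^{t+\ell}$ or $B/M>e^{\ell-t}/N$. This bounds $M$ as required.
\end{proof}

We fix the parameters
\[
H=z^{10},\qquad K=Hu^{3h},
\]
so that $10h\le\log K\ll h\log u$. The next lemma is the central estimate of the paper.

\begin{lemma}\label{Lem:window}
Assume \eqref{D}, and let
\[
K^{32}\le P\le e^{\ell/2},\qquad\tfrac1{16}\log P\le\tau\le\tfrac18\log P.
\]
Then, among the pairs $(d,p)$ with $d\in\mathcal A$, $d\le N/P$ and $P<p\le2P$, all but $O(Nz^{-4})$ satisfy
\begin{equation}\label{window}
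|\cN(dp\alpha;[t,t+\tau))-\kappa_w\tau|\le C_2(\sqrt{h\tau}+\log K).
\end{equation}
\end{lemma}

\begin{proof}
Put $D=N/P$ and $V=e^t\sqrt P$. For each $d\le D$, let $k\ge1$ be the index with
\[
S_0(d):=s_{k-1}(d\alpha)\le V<s_k(d\alpha)=:S_1(d).
\]

We first remove the $d\in\mathcal A$ with $S_1(d)>KV$, including those with $S_1(d)=\infty$. Such a $d$ divides $s=dS_0(d)$, which satisfies
\[
s\le DV\le NY,\qquad\|s\alpha\|<1/(KV).
\]
By Lemma \ref{Lem:count}, the number of these $s$ is
\[
\ll D/K+D\sqrt P\,e^{-\ell}\ll D/K.
\]
By Lemma \ref{Lem:A}, we have removed $O(hu^{3h}D/K)=O(Dh/H)$ values of $d$. They account for $O(Nh/H)$ pairs, which is acceptable. Let $\mathcal D$ be the set of remaining $d\in\mathcal A$ with $d\le D$.

We next bound the number of $d\in\mathcal D$ for which $(S_0(d),S_1(d))$ equals a given pair $(S_0,S_1)$. By \eqref{cf1} and \eqref{cf2}, the number $d\alpha$ then lies within $S_1^{-2}\le V^{-2}$ of one of the two points $\pm\overline{S_0}/S_1$ modulo $1$. Here $\overline{S_0}$ is the inverse of $S_0$ modulo $S_1$. Two values $d,d'$ belonging to the same point satisfy $\|(d-d')\alpha\|\le2V^{-2}$. By Lemma \ref{Lem:count} and $t\ge\ell$, the number of such $d$ is
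\begin{equation}\label{fibre}
\ll1+DV^{-2}+De^{-\ell-t}\ll De^{-\ell}.
\end{equation}

For integers $0\le c<\sqrt P$, let $\mathcal D_c$ be the set of $d\in\mathcal D$ with $\lfloor\sqrt P\,T^k(d\alpha)\rfloor=c$, where $k$ is the index attached to $d$ above. Since $\tau\ge2\log K\ge2\log H$, we may apply Lemma \ref{Lem:prime} with $\zeta^*=c/\sqrt P$. Let $\mathcal B_c$ be the resulting set. Suppose that $d\in\mathcal D_c$ and $(p,(S_0(d):S_1(d)))\notin\mathcal B_c$. The number $t_0$ in Lemma \ref{Lem:prime} satisfies $0<t_0-t\le\log K$. Hence that lemma and \eqref{trivial} give \eqref{window}.

It remains to estimate
\[
\Sigma=\sum_c\sum_{(p,b)\in\mathcal B_c}R_c(p,b),
\]
where $R_c(p,b)$ is the number of $d\in\mathcal D_c$ with $(S_0(d):S_1(d))=b$ in $\mathbb P^1(\mathbb F_p)$. We follow Gallagher \cite{Gallagher}. Two integers $d,d'$ give the same point modulo $p$ exactly when $p$ divides
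\[
S_0(d)S_1(d')-S_0(d')S_1(d).
\]
This integer has absolute value at most $(KV)^2\le(NY)^2$. So it has $O(z)$ prime factors unless it vanishes. It vanishes only if the two coprime pairs coincide. By \eqref{fibre}, we obtain
\[
\sum_{P<p\le2P}\ \sum_{b\in\mathbb P^1(\mathbb F_p)}R_c(p,b)^2\ll z|\mathcal D_c|^2+PDe^{-\ell}|\mathcal D_c|.
\]
We have $|\mathcal B_c|\ll P^2/H$, $\sum_c|\mathcal D_c|\le D$ and $\sum_c|\mathcal D_c|^{1/2}\ll P^{1/4}D^{1/2}$. The Cauchy--Schwarz inequality now yields
\[
\Sigma\ll\frac{P}{\sqrt H}\left(D\sqrt z+DP^{\frac34}e^{-\ell/2}\right)\ll N\sqrt{z/H}\ll Nz^{-4},
\]
as required.
\end{proof}

\section{Error term estimate}

We now assemble the short intervals of Lemma \ref{Lem:window}. In this section $s_k$ stands for $s_k(\alpha)$, and $\Lambda=\Lambda(\alpha;N,Y)$. Let $\mathcal S$ be the set of $k\ge0$ with
\[
s_k\le Y,\qquad s_{k+1}>\sqrt N\,s_k.
\]
For $k\in\mathcal S$, let $G_k$ be the set of real numbers between $\log s_k$ and $\log\max(s_k,s_{k+1}/N)$, including the finite endpoints. These sets are pairwise disjoint, and $G_k$ may be a single point. We call the connected components of
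\[
(0,\log Y)\setminus\bigcup_{k\in\mathcal S}G_k
\]
the \emph{free intervals}. By the definition of $\Lambda$, their total length is $\Lambda$.

\begin{lemma}\label{Lem:free}
The following assertions hold.
\begin{enumerate}
\item The number of free intervals and the size of $\mathcal S$ are $O(1+\Lambda/\log N)$.
\item For $k\in\mathcal S$ and $1\le n\le N$, we have $\cN(n\alpha;G_k)\ll1$.
\item If $1\le\ell\le\frac1{10}\log N$ and $(t-2\ell,t+2\ell)$ lies in a free interval, then \eqref{D} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
If $k\in\mathcal S$ is not the largest element, then $s_{k+1}\le Y$. The part of $(\log s_k,\log s_{k+1})$ outside $G_k$ then lies in a free interval and has length at least $\frac12\log N$. This gives (1).

For (2), let $j$ be the largest index with $s_j(n\alpha)\le s_k$. By \eqref{cf2},
\[
\frac1{2s_{j+1}(n\alpha)}\le\|s_kn\alpha\|\le\frac N{s_{k+1}}.
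\]
So $n\alpha$ has no denominator strictly between $s_k$ and $s_{k+1}/(2N)$, and \eqref{trivial} gives (2).

For (3), the inequalities $\ell\le t\le\log Y$ are clear. Suppose that $1\le s\le e^{t+\ell}$ and $\|s\alpha\|\le e^{\ell-t}/N$. Let $k$ be the largest index with $s_k\le s$. By \eqref{cf2},
\[
s_k\le e^{t+\ell}\le Y,\qquad s_{k+1}\ge\tfrac12Ne^{t-\ell}.
\]
Thus $s_{k+1}/s_k\ge\frac12N^{4/5}>\sqrt N$, because $N\ge e^{10}$, and so $k\in\mathcal S$. The same two inequalities show that $G_k$ comes within $\ell+\log2<2\ell$ of $t$. This is a contradiction.
\end{proof}

Next, we treat an interval that lies well inside a free interval.

\begin{lemma}\label{Lem:interval}
Assume that $u$ exceeds a large absolute constant. Let $J$ be an interval of length $\ell\le\frac1{10}\log N$ contained in a free interval, at distance at least $2\ell$ from both of its ends. Then
\[
\sum_{n\in\mathcal A}|\cN(n\alpha;J)-\kappa_w\ell|\ll N\left(\sqrt{h\ell}+h(\log u)^2\right).
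\]
\end{lemma}

\begin{proof}
By \eqref{trivial}, we may assume that $e^{\ell/2}>2K^{32}$ and that $J$ contains its left endpoint but not its right one. By Lemma \ref{Lem:free}, the condition \eqref{D} holds for every $t\in J$.

Let $P$ run over the numbers $2^{-i}e^{\ell/2}\ge K^{32}$ with integers $i\ge1$. For each $P$, cut $J$ into $W=\lceil8\ell/\log P\rceil$ intervals $[t,t+\tau)$ of length $\tau=\ell/W$. Then $\frac1{16}\log P\le\tau\le\frac18\log P$. Call $n\in\mathcal A$ exceptional if $n=dp$ for a pair $(d,p)$ that violates \eqref{window}, for some $P$ with $P<p\le2P$ and some $t$ attached to $P$. There are $O(z^2)$ choices of $(P,t)$. By Lemma \ref{Lem:window}, there are $O(Nz^{-2})$ exceptional integers, and they contribute $O(N)$ to the sum.

Let $p(n)$ be the largest prime factor of $n$ not exceeding $e^{\ell/2}$, with $p(n)=1$ if there is none. By Lemma \ref{Lem:sieve}, there are $O(N\log K/\ell)$ integers $n\le N$ with $p(n)\le2K^{32}$. They contribute $O(N\log K)$.

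For every other $n\in\mathcal A$, we add up \eqref{window} with $p=p(n)$ over the $W$ intervals. This gives
\[
|\cN(n\alpha;J)-\kappa_w\ell|\ll\ell\left(\frac h{\log p(n)}\right)^{\frac12}+\frac{\ell\log K}{\log p(n)}.
\]
We group these $n$ according to
\[
2^{-j-1}\ell<\log p(n)\le2^{-j}\ell.
\]
Only the values $1\le j\ll\log u$ occur. By Lemma \ref{Lem:sieve}, the $j$-th group has $O(2^{-j}N)$ elements. The total contribution is therefore
\[
\ll N\sum_{1\le j\ll\log u}\left(2^{-j/2}\sqrt{h\ell}+\log K\right)\ll N\left(\sqrt{h\ell}+\log K\log u\right).
\]
Since $\log K\ll h\log u$, the lemma is proved.
\end{proof}

The two theorems of the introduction now follow.

\begin{proof}[Proof of Theorem \ref{Thm:general}]
By Lemma \ref{Lem:free} and \eqref{trivial}, every $n\le N$ satisfies
\begin{equation}\label{reduction}
\cN(n\alpha;[0,\log Y])-\kappa_w\Lambda
=\sum_I\left(\cN(n\alpha;I)-\kappa_w|I|\right)+O\left(1+\frac\Lambda{\log N}\right),
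\end{equation}
where $I$ runs over the free intervals. In particular, the left-hand side is $O(\Lambda+1)$. This proves the theorem when $u$ is bounded, so we assume that $u$ is large. By Lemma \ref{Lem:A}, the integers $n\notin\mathcal A$ contribute $O((\Lambda+1)/u)$ to the mean value, which is acceptable.

Let $I$ be a free interval with left end $a$. Starting from $x_0=a+h$, we subdivide the left half of $I$ at the points
\[
x_{j+1}=x_j+\min\left(\frac{x_j-a}2,\ \frac{\log N}{10}\right),
\]
and stop at the midpoint. We treat the right half symmetrically. Apart from end pieces of total length $O(h)$, this cuts $I$ into intervals $J$ to which Lemma \ref{Lem:interval} applies. Their lengths grow geometrically from $h/2$ until they reach $\frac1{10}\log N$. Hence
\[
\sum_J1\ll\log u+\frac{|I|}{\log N},\qquad
\sum_J\sqrt{|J|}\ll\left(1+\frac{|I|}{\log N}\right)\sqrt{\log N}.
\]
We also have $h(\log u)^3\ll h\sqrt u=\sqrt{h\log N}$. Therefore Lemma \ref{Lem:interval} gives
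\[
\frac1N\sum_{n\in\mathcal A}\bigl|\cN(n\alpha;I)-\kappa_w|I|\bigr|
\ll\left(1+\frac{|I|}{\log N}\right)\sqrt{h\log N}.
\]
We sum over $I$ using Lemma \ref{Lem:free}\,(1), and insert the result into \eqref{reduction}. The total is $O((\Lambda+\log N)\sqrt{h/\log N})$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
Take $\alpha=1/q$ and $Y=q$. Then $s_0=1$, $s_1=q$ and $s_2=\infty$, so $\Lambda=\log N$. Also
\[
\cN(n/q;[0,\log q])=L_w(n/q)+O(1),\qquad\log\log Nq\ll\log\log q.
\]
The estimate now follows from Theorem \ref{Thm:general}. Under \eqref{range}, its right-hand side is $o(\log N)$. The remaining assertions follow by Markov's inequality, applied to $w$ and to the empty word.
\end{proof}

\section{Examples}\label{Sec:examples}

We first replace the interval $[1,N]$ by an arbitrary progression $a,2a,\dots,Na$ modulo $q$.

\begin{theorem}\label{Thm:progression}
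Let $a,q,N$ be integers with $(a,q)=1$ and $3\le N\le q$. Put
\[
\Lambda=\sum_{k=1}^{L(a/q)}\log\min\left(\frac{s_k(a/q)}{s_{k-1}(a/q)},\,N\right).
\]
Then $\log N\le\Lambda\le\log q$, and for every word $w$,
\[
\frac1N\sum_{n\le N}\left|L_w\left(\frac{an}q\right)-\kappa_w\Lambda\right|
\ll\Lambda\left(\frac{\log\log q}{\log N}\right)^{\frac12}.
\]
In particular, in the range \eqref{range}, almost all of the fractions $an/q$ with $n\le N$ obey the Gauss--Kuzmin law, uniformly in $a$.
\end{theorem}

\begin{proof}
The ratios $s_k/s_{k-1}$ are at least $1$ and have product $q$. This gives the bounds for $\Lambda$ and the identity $\Lambda=\Lambda(a/q;N,q)$. It remains to apply Theorem \ref{Thm:general} with $\alpha=a/q$ and $Y=q$.
\end{proof}

Our last examples show that the range \eqref{range} cannot be enlarged.

\begin{theorem}\label{Thm:sharp}
For every $A\ge1$, there is $c=c(A)>0$ such that the following statements hold for all sufficiently large integers $N$.
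\begin{enumerate}
\item There is an integer $q>N$ with $N\ge(\log q)^A$ and
\[
\frac1N\sum_{n\le N}L\left(\frac nq\right)\le(1-c)\kappa\log N.
\]
\item There is a prime $q>N$ with $N\ge(\log q)^A$ such that $L(n/q)\le2$ for at least $cN$ of the integers $n\le N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $y=N^{1/(2A)}$, and let $\mathcal M$ be the set of $n\le N$ with no prime factor exceeding $y$. By Dickman's theorem \cite[Theorem 7.2]{MV}, we have $|\mathcal M|\ge2cN$ for some $c=c(A)>0$. Let $M$ be the least common multiple of $\mathcal M$. Then $M>N$ and $\log M\le y\log N$.

For (1), we average over $q=jM$ with $1\le j\le N^2$. All these $q$ satisfy $(\log q)^A\le N$ when $N$ is large. Fix $n\le N$ and put $m=n/(n,M)$. We have $L(n/q)=1+L(jM/n)$. As $j$ varies, $jM/n$ takes each of the values $0,1/m,\dots,(m-1)/m$ modulo $1$ exactly $N^2/m+O(1)$ times. By Theorem \ref{Thm:main} with $N=q=m$, or trivially if $m<3$, the mean of $L(n/q)$ over $j$ is
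\[
\kappa\log m+o(\log N).
\]
Here $m=1$ for $n\in\mathcal M$, and $m\le N$ in all cases. So the mean over both $j$ and $n$ is at most $(1-2c+o(1))\kappa\log N$, and some $j$ gives (1).

For (2), Linnik's theorem \cite[Chapter 18]{IwK} provides a prime $q\equiv1\pmod M$ with $\log q\ll\log M$. Again $(\log q)^A\le N$ when $N$ is large. For $n\in\mathcal M$ with $n\ge2$, we have $n/q=[0;(q-1)/n,\,n]$.
\end{proof}

\begin{remark}
For fixed $\theta>0$, there are $\gg q^\theta/\log\log q$ integers $n\le q^\theta$ coprime to $q$ when $q$ is large. So the conclusions of Theorem \ref{Thm:main} for $N=\lfloor q^\theta\rfloor$, with $\theta<1$, also hold when $n$ is restricted to reduced residues. On the other hand, the proof needs a non-trivial factorization of $n$. It says nothing about prime numerators or about intervals $[M,M+N]$ in general position, and it does not give a Gaussian law.
\end{remark}

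\begin{thebibliography}{99}

\bibitem{AG}
M.~Aka and S.~Gonen Cohen, \emph{Equidistribution of Hecke neighbours and continued fraction patterns}, preprint (2026), arXiv:2611.15558.

\bibitem{AS}
M.~Aka and U.~Shapira, \emph{On the evolution of continued fractions in a fixed quadratic field}, J. Anal. Math. \textbf{134} (2018), 335--397.

\bibitem{BV}
V.~Baladi and B.~Vall\'ee, \emph{Euclidean algorithms are Gaussian}, J. Number Theory \textbf{110} (2005), 331--386.

\bibitem{Bykovskii}
V.~A.~Bykovskii, \emph{Estimate for dispersion of lengths of continued fractions}, J. Math. Sci. \textbf{146} (2007), 5634--5643.

\bibitem{BF}
V.~A.~Bykovskii and D.~A.~Frolenkov, \emph{The average length of finite continued fractions with fixed denominator}, Sb. Math. \textbf{208} (2017), 644--683.

\bibitem{DKMS}
O.~David, T.~Kim, R.~Mor and U.~Shapira, \emph{On the rate of convergence of continued fraction statistics of random rationals}, Selecta Math. (2025), arXiv:2401.15586.

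\bibitem{DS}
O.~David and U.~Shapira, \emph{Equidistribution of divergent orbits and continued fraction expansion of rationals}, J. London Math. Soc. (2) \textbf{98} (2018), 149--176.

\bibitem{ELMV}
M.~Einsiedler, E.~Lindenstrauss, Ph.~Michel and A.~Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. (2) \textbf{58} (2012), 249--313.

\bibitem{CLT}
\emph{Fixed denominator central limit theorems}, preprint (2026), arXiv:2612.32020.

\bibitem{Gallagher}
P.~X.~Gallagher, \emph{A larger sieve}, Acta Arith. \textbf{18} (1971), 77--81.

\bibitem{Gordin}
M.~I.~Gordin, \emph{The central limit theorem for stationary processes}, Dokl. Akad. Nauk SSSR \textbf{188} (1969), 739--741.

\bibitem{Heilbronn}
H.~Heilbronn, \emph{On the average length of a class of finite continued fractions}, in: Number Theory and Analysis (Papers in Honor of Edmund Landau), Plenum, New York, 1969, 87--96.

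\bibitem{Hensley}
D.~Hensley, \emph{The number of steps in the Euclidean algorithm}, J. Number Theory \textbf{49} (1994), 142--182.

\bibitem{IK}
M.~Iosifescu and C.~Kraaikamp, \emph{Metrical Theory of Continued Fractions}, Kluwer, Dordrecht, 2002.

\bibitem{IwK}
H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., Providence, RI, 2004.

\bibitem{Karatsuba}
A.~A.~Karatsuba, \emph{Fractional parts of functions of a special form}, Izv. Math. \textbf{59} (1995), 721--740.

\bibitem{MS}
J.~Marklof and A.~Str\"ombergsson, \emph{Equidistribution of Kronecker sequences along closed horocycles}, Geom. Funct. Anal. \textbf{13} (2003), 1239--1280.

\bibitem{MV}
H.~L.~Montgomery and R.~C.~Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge Univ. Press, Cambridge, 2007.

\bibitem{Porter}
J.~W.~Porter, \emph{On a theorem of Heilbronn}, Mathematika \textbf{22} (1975), 20--28.

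\bibitem{Ustinov}
A.~V.~Ustinov, \emph{On the number of solutions of the congruence $xy\equiv l\pmod q$ under the graph of a twice continuously differentiable function}, St. Petersburg Math. J. \textbf{20} (2009), 813--836.

\end{thebibliography}

\end{document}
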